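\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Hm}{\mathrm{H}}
\newcommand{\gSE}{\gamma_{\mathrm{SE}}}
\newcommand{\pSE}{\phi_{\mathrm{SE}}}
\newcommand{\ld}{\lambda^\dagger}

\begin{document}
\title{A Short Convergence Proof for\\ Memory Approximate Message Passing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Memory approximate message passing (MAMP), due to Liu, Huang and Kurkoski, replaces the matrix inverse in orthogonal/vector AMP (OAMP/VAMP) by a long-memory matched filter. Their main theorem states that, with the relaxation parameter $\theta_t$ and the damping vector optimized, MAMP converges to the fixed point of OAMP/VAMP for every right-unitarily-invariant matrix. This paper gives a short, self-contained proof by squeezing one scalar, the limiting error variance. It covers every damping length $L\ge2$ and any number of fixed points. The original statement leaves a second parameter $\xi_t$ unspecified. The proof uses only $\xi_{t-1}/\xi_t\to1$, and this condition is shown to be necessary unless the nonzero spectrum is a single point. A separate argument verifies the condition for the step-by-step optimized $\xi_t$ when the limiting spectrum has no positive atom.
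\end{abstract}

\section{Introduction}
A vector $\bm x\in\mathbb C^N$ is to be estimated from
\begin{equation}
\bm y=\bm A\bm x+\bm n,
\end{equation}
where $\bm A\in\mathbb C^{M\times N}$ is known and $\bm n\sim\mathcal{CN}(\bm 0,\sigma^2\bm I)$ with $\sigma^2>0$. The signal has independent and identically distributed (IID) entries whose law $P_x$ has mean $0$ and variance $1$. Throughout, $N\to\infty$ with $M/N$ fixed, and the number of iterations tends to infinity afterwards.

\subsection{Background}
Approximate message passing (AMP) \cite{DMM,BM} is cheap but is designed for IID matrices. Orthogonal/vector AMP (OAMP/VAMP) \cite{MaPing,VAMP,TakEP} handles right-unitarily-invariant matrices, at the price of a linear minimum mean square error (LMMSE) filter. Convolutional AMP \cite{CAMP} and memory AMP (MAMP) \cite{LHK,LHKfull} avoid that filter by reusing earlier messages.

Liu, Huang and Kurkoski state in \cite[Theorem 2]{LHK} that MAMP with optimized $\{\theta_t,\bm\zeta_t\}$ converges to the fixed point of OAMP/VAMP, and so shares its Bayes optimality. Their proof \cite{LHKfull} combines the monotonicity of the damped mean square error (MSE) with a Taylor expansion of the LMMSE filter at a fixed point. Skuratovs and Davies \cite{SD} identify the fixed point by viewing the filter as warm-started gradient descent, assuming that the algorithm has converged to a unique fixed point. A comparison of fixed points needs three further facts to yield the theorem: the whole state converges, the damping does not stall, and the right fixed point is selected when there are several.

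\subsection{Contributions}
We replace this route by two inequalities for one number, the limit $v$ of the damped MSE. Let $v^*$ be the corresponding limit for OAMP/VAMP.
\begin{itemize}
\item \emph{$v\ge v^*$.} A lower bound of the form $c\,\bm 1\bm 1^{\rm T}$ on the error covariance passes through MAMP, and $c$ follows the scalar recursion of OAMP/VAMP.
\item \emph{$v\le v^*$.} Optimal damping is an orthogonal projection, so consecutive messages merge. The filter forgets geometrically, so it then performs as the LMMSE filter. Hence one step of OAMP/VAMP cannot decrease $v$.
\end{itemize}
The proof needs no limit of the messages or of the damping vectors, no formula for the damping vector, and no invertibility of covariance matrices. It occupies Section~\ref{sec:main} and uses no lemma of \cite{LHK,LHKfull}.

Several ingredients are known. The monotonicity of the damped MSE and the geometric series come from \cite{LHK,LHKfull}. The orthogonality produced by optimal damping is studied in \cite{TakLM,SS}. Lemmas~\ref{lem:nle} and~\ref{lem:le} and the monotonicity of the scalar maps go back to \cite{MaPing}; see also \cite{TYR} for the selection of the greatest fixed point. The lower bound is an elementary form of the principle that memory cannot improve on Bayes-optimal message passing. That principle appears for OAMP/VAMP in \cite{TakLM,SS} and for other models in \cite{CMW,MW,DLM}.

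Two points concern the scope. First, \cite[Theorem 2]{LHK} places no condition on $\xi_t$, but one is needed. Section~\ref{sec:xi} shows that ours is the exact condition, apart from a degenerate spectrum. It holds for constant $\xi_t$. For the step-by-step optimized $\xi_t$ of \cite{LHK}, we verify it when the spectrum has no positive atom, and we do not settle spectra with such atoms. Second, as in \cite{LHKfull}, Bayes optimality for a general spectrum means attaining the minimum MSE (MMSE) predicted by the replica method. We do not prove that prediction.

\section{Preliminaries}
\subsection{Assumptions and Notation}
The objects $\bm A,\bm x,\bm n$ are independent. In the singular value decomposition $\bm A=\bm U\bm\Sigma\bm V$, the matrix $\bm V$ is Haar distributed and independent of $(\bm U,\bm\Sigma)$. Almost surely, the operator norm of $\bm A$ stays bounded, and the empirical eigenvalue law of $\bm A^\Hm\bm A$ converges to the fixed law of a variable $\Lambda$ with $\E\Lambda>0$. We fix $\ld$ with $\Lambda\le2\ld$, so that
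\[
B\equiv\ld-\Lambda\quad\text{satisfies}\quad |B|\le\ld .
\]
The choice $\ld=(\lambda_{\max}+\lambda_{\min})/2$ of \cite{LHK}, made from the extreme eigenvalues of $\bm A\bm A^\Hm$, qualifies. As in \cite{LHK}, the denoisers are assumed Lipschitz. This is used only in Proposition~\ref{pro:se}.

For scalar random variables we write $\langle Z,Z'\rangle=\E\{\overline ZZ'\}$ and $\|Z\|^2=\langle Z,Z\rangle$. Gaussian families are centered and jointly circularly symmetric. An affine combination has coefficients that sum to $1$.

\subsection{Overview of OAMP/VAMP}
Let $X\sim P_x$ and $G\sim\mathcal{CN}(0,\tau)$ be independent. Put $\hat\phi_\tau(r)=\E\{X\mid X+G=r\}$ and $m(\tau)=\|\hat\phi_\tau(X+G)-X\|^2$. The function $m$ is positive, and it is continuous by dominated convergence. Comparison with the linear estimator gives $m(\tau)\le\tau/(1+\tau)$. The non-linear estimator (NLE) and its transfer function are
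\begin{equation}
\phi_\tau(r)=\frac{\tau\hat\phi_\tau(r)-m(\tau)r}{\tau-m(\tau)},\qquad
\pSE(\tau)=\Big(\frac1{m(\tau)}-\frac1\tau\Big)^{-1}\in(0,1].
\end{equation}
For $v>0$ and $\rho=\sigma^2/v$, the linear estimator (LE) is described by
\begin{equation}
e(v)=\E\Big\{\frac{\Lambda}{\rho+\Lambda}\Big\},\qquad
q^{v}=\frac1{e(v)(\rho+\Lambda)},\qquad
\gSE(v)=v\Big(\frac1{e(v)}-1\Big).
\end{equation}
The state evolution of OAMP/VAMP \cite{MaPing,VAMP,TakEP} is
\begin{equation}\label{eq:oamp}
v_1^{\rm o}=1,\qquad \tau_t^{\rm o}=\gSE(v_t^{\rm o}),\qquad v_{t+1}^{\rm o}=\pSE(\tau_t^{\rm o}),
\end{equation}
and its MSE at iteration $t$ is $m(\tau_t^{\rm o})$.

\begin{lemma}[Orthogonality of the NLE]\label{lem:nle}
The error $\hat F=\phi_\tau(X+G)-X$ has $\|\hat F\|^2=\pSE(\tau)$. If $(Z,G)$ is Gaussian and independent of $X$, then $\langle Z,\hat F\rangle=0$.
\end{lemma}
\begin{IEEEproof}
Let $\Delta=\hat\phi_\tau(X+G)-X$ and $m=m(\tau)$. The variable $G-\Delta$ is a function of $X+G$, hence orthogonal to $\Delta$. So $\langle G,\Delta\rangle=\|\Delta\|^2=m$. Since $\hat F=(\tau\Delta-mG)/(\tau-m)$, we get $\langle G,\hat F\rangle=0$ and $\|\hat F\|^2=\tau m/(\tau-m)$. Finally, $Z$ is a multiple of $G$ plus a centered variable independent of $(X,G)$.
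\end{IEEEproof}

\begin{lemma}[Optimality of the LE]\label{lem:le}
For a bounded function $q$ of $\Lambda$, with $s=\E\{\Lambda q\}$,
\begin{equation}\label{eq:J}
J_v(q)\equiv\E\{\sigma^2\Lambda|q|^2+v|s-\Lambda q|^2\}
=\gSE(v)|s|^2+v\,\E\{\Lambda(\rho+\Lambda)|q-sq^v|^2\}.
\end{equation}
In particular, $\gSE$ is nondecreasing and at least $\sigma^2/\E\Lambda$.
\end{lemma}
\begin{IEEEproof}
Both sides expand to $v\,\E\{\Lambda(\rho+\Lambda)|q|^2\}-v|s|^2$. Thus $\gSE(v)$ is the minimum of $J_v(q)$ subject to $s=1$. For such $q$, the quantity $J_v(q)$ is nondecreasing in $v$, and $\E\{\Lambda|q|^2\}\ge1/\E\Lambda$ by Cauchy--Schwarz.
\end{IEEEproof}

\section{Memory AMP}
\subsection{The Algorithm}
Given real parameters $\theta_t$ and $\xi_t$, put
\[
\vartheta_{ti}=\xi_i\prod_{j=i+1}^t\theta_j,\qquad
p_{ti}=\vartheta_{ti}\E\{\Lambda B^{t-i}\},\qquad
\varepsilon_t=\sum_{i=1}^tp_{ti}.
\]
Fix a damping length $2\le L\le\infty$ and let $l_t=\min\{L,t+1\}$. From $\bm x_1=\bm0$ and $\hat{\bm r}_0=\bm0$, MAMP \cite{LHK} computes
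\begin{subequations}\label{eq:mamp}
\begin{align}
\hat{\bm r}_t&=\theta_t(\ld\bm I-\bm A\bm A^\Hm)\hat{\bm r}_{t-1}+\xi_t(\bm y-\bm A\bm x_t),\\
\bm r_t&=\varepsilon_t^{-1}\big(\bm A^\Hm\hat{\bm r}_t+\textstyle\sum_{i=1}^tp_{ti}\bm x_i\big),\\
\bm x_{t+1}&=[\bm x_{t-l_t+2},\dots,\bm x_t,\phi_{\tau_t}(\bm r_t)]\,\bm\zeta_t,\qquad \bm1^{\rm T}\bm\zeta_t=1,
\end{align}
\end{subequations}
and outputs $\hat\phi_{\tau_t}(\bm r_t)$. The definition presupposes $\varepsilon_t\ne0$. The denoisers act entrywise, and $\tau_t$ is defined next.

\subsection{State Evolution}
Define polynomials in $\Lambda$ by $q_{ti}=\vartheta_{ti}B^{t-i}/\varepsilon_t$ and $q_t=\sum_{i\le t}q_{ti}$. Then $\E\{\Lambda q_t\}=1$. Unrolling \eqref{eq:mamp} shows that the errors $\bm f_t=\bm x_t-\bm x$ and $\bm g_t=\bm r_t-\bm x$ satisfy
\begin{equation}\label{eq:err}
\bm g_t=\sum_{i=1}^t\Big[q_{ti}(\bm A^\Hm\bm A)\,\bm A^\Hm(\bm n-\bm A\bm f_i)+\E\{\Lambda q_{ti}\}\bm f_i\Big].
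\end{equation}
Their scalar counterparts start from $F_1=\hat F_0=-X$ and obey
\begin{subequations}\label{eq:se}
\begin{align}
\tilde G_t&=\sqrt\Lambda\,q_tW+\sum_{i=1}^t\big(\E\{\Lambda q_{ti}\}-\Lambda q_{ti}\big)F_i,\label{eq:seG}\\
\hat F_t&=\phi_{\tau_t}(X+G_t)-X,\qquad
F_{t+1}=[F_{t-l_t+2},\dots,F_t,\hat F_t]\,\bm\zeta_t.\label{eq:seF}
\end{align}
\end{subequations}
Here $W\sim\mathcal{CN}(0,\sigma^2)$, and $(G_t)$ is a Gaussian sequence with the same covariances as $(\tilde G_t)$. The four objects $X,\Lambda,W,(G_t)$ are independent. We write
\[
v_t=\|F_t\|^2,\qquad \tau_t=\|G_t\|^2>0 .
\]

\begin{proposition}[State Evolution]\label{pro:se}
For fixed $i,j,t$, in probability as $N\to\infty$,
\[
\tfrac1N\bm f_i^\Hm\bm f_j\to\langle F_i,F_j\rangle,\qquad
\tfrac1N\bm g_i^\Hm\bm g_j\to\langle G_i,G_j\rangle,\qquad
\tfrac1N\|\hat\phi_{\tau_t}(\bm r_t)-\bm x\|^2\to m(\tau_t).
\]
\end{proposition}

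This is the standard finite-time description of long-memory message passing \cite{CAMP}, and it says nothing about $t\to\infty$. Since \cite{CAMP} treats real matrices, Appendix~\ref{app:se} gives a proof in the present setting.

The optimized parameters of \cite{LHK} are
\begin{equation}\label{eq:opt}
\theta_t=(\ld+\sigma^2/v_t)^{-1},\qquad
\bm\zeta_t\ \text{minimizing } v_{t+1}\text{ subject to }\bm1^{\rm T}\bm\zeta_t=1.
\end{equation}
If there are several minimizers, any one may be used.

\section{Main Properties of MAMP}\label{sec:main}
\subsection{A Lower Bound on the Errors}
\begin{definition}[Floor]
Random variables $Z_1,\dots,Z_k$ have \emph{floor} $c>0$ if $\|\sum_ia_iZ_i\|^2\ge c\,|\sum_ia_i|^2$ for all complex $a_i$. Equivalently, every affine combination of them has squared norm at least $c$.
\end{definition}

\begin{lemma}[Propagation of Floors]\label{lem:floor}
\mbox{}
\begin{itemize}
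\item[(a)] If $F_1,\dots,F_t$ have floor $v$, then $G_1,\dots,G_t$ have floor $\gSE(v)$.
\item[(b)] Let $G_1,\dots,G_t$ be any Gaussian family independent of $X$, with variances $\tau_i$ and floor $\tau$. Then $\hat F_0=-X$ and $\hat F_i=\phi_{\tau_i}(X+G_i)-X$, $1\le i\le t$, have floor $\pSE(\tau)$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
(a) Put $q=\sum_ja_jq_j$ and $s=\E\{\Lambda q\}=\sum_ja_j$. In $\sum_ja_j\tilde G_j$, the coefficient of $W$ is $\sqrt\Lambda q$, and the coefficients of the $F_i$ sum to $s-\Lambda q$. Conditioning on $\Lambda$ and using Lemma~\ref{lem:le} gives
\begin{equation}\label{eq:lower}
\Big\|\sum_ja_j\tilde G_j\Big\|^2\ge J_v(q)\ge\gSE(v)|s|^2 .
\end{equation}

(b) The covariance matrix of $(G_i)$ minus $\tau\bm1\bm1^{\rm T}$ is positive semidefinite. So we may take $G_i=Z+Z_i$, where $Z\sim\mathcal{CN}(0,\tau)$, the Gaussian family $(Z_i)$, and $X$ are independent. Let $F$ be an affine combination of the $\hat F_i$, and let $\alpha=1-m(\tau)/\tau$. The estimator $\alpha(X+F)+(1-\alpha)(X+Z)$ depends only on $X+Z$ and the independent noise $(Z_i)$. Its MSE is therefore at least $m(\tau)$. Since $\langle Z,F\rangle=0$ by Lemma~\ref{lem:nle},
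\[
m(\tau)\le\alpha^2\|F\|^2+(1-\alpha)^2\tau .
\]
This rearranges to $\|F\|^2\ge m(\tau)/\alpha=\pSE(\tau)$.
\end{IEEEproof}

Part (b) with $t=1$ and $\tau_1\ge\tau$ shows that $\pSE$ is nondecreasing. Thus both maps in \eqref{eq:oamp} are continuous and nondecreasing, and $v_2^{\rm o}\le v_1^{\rm o}$. It follows that $(v_t^{\rm o},\tau_t^{\rm o})$ decreases to a fixed point $(v^*,\tau^*)$, with $v^*\ge\pSE(\sigma^2/\E\Lambda)>0$. This is the fixed point reached by OAMP/VAMP.

\subsection{Convergence and Bayes Optimality}
\begin{theorem}[Convergence and Bayes Optimality]\label{thm:main}
Let $\{\theta_t,\bm\zeta_t\}$ be optimized as in \eqref{eq:opt}. Suppose that $\xi_t\neq0$ for large $t$ and
\begin{equation}\label{eq:R}
\xi_{t-1}/\xi_t\to1 .
\end{equation}
Then $v_t\to v^*$ and $\tau_t\to\tau^*$. Hence the MSEs of MAMP and OAMP/VAMP have the same limit $m(\tau^*)$, and MAMP is Bayes optimal whenever OAMP/VAMP is.
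\end{theorem}
\begin{IEEEproof}
\emph{Step 1: Lower bound.} The variable $F_1$ has floor $v_1^{\rm o}=1$. Suppose that $F_1,\dots,F_t$ have floor $v_t^{\rm o}$. By Lemma~\ref{lem:floor}, $\hat F_0,\dots,\hat F_t$ have floor $v_{t+1}^{\rm o}$. So do $F_1,\dots,F_{t+1}$, which are affine combinations of them. Hence $v_t\ge v_t^{\rm o}\ge v^*$ for all $t$.

\emph{Step 2: Consecutive errors merge.} By \eqref{eq:opt}, $F_{t+1}$ is the point of least norm in an affine space that contains $F_t$ and $\hat F_t$. Pythagoras' theorem and Lemma~\ref{lem:nle} give
\begin{equation}\label{eq:pyth}
\|F_t-F_{t+1}\|^2=v_t-v_{t+1},\qquad v_{t+1}\le\pSE(\tau_t).
\end{equation}
So $v_t$ decreases to some $v\in[v^*,1]$, and $\|F_{t-k}-F_t\|\to0$ for each fixed $k$.

\emph{Step 3: $\tau_t\to\gSE(v)$.} Put $\rho=\sigma^2/v$ and $\theta=\lim\theta_t=(\ld+\rho)^{-1}$. For $0\le k<t$,
\[
\frac{\varepsilon_t}{\xi_t}\,q_{t,t-k}=\frac{\xi_{t-k}}{\xi_t}\prod_{j=t-k+1}^{t}(\theta_jB).
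\]
For fixed $k$, this tends to $(\theta B)^k$ uniformly in $\Lambda$. Also $|\theta_jB|\le\ld/(\ld+\sigma^2)<1$, and \eqref{eq:R} gives $|\xi_{t-k}/\xi_t|\le C_\beta\beta^k$ for every $\beta>1$ and all large $t$. The display is thus bounded by $C\omega^k$ for some $\omega<1$. Summing over $k$,
\[
\frac{\varepsilon_t}{\xi_t}\,q_t\to\frac1{1-\theta B}=\frac1{\theta(\rho+\Lambda)}\quad\text{uniformly in }\Lambda.
\]
Since $\E\{\Lambda q_t\}=1$, we get $\varepsilon_t/\xi_t\to e(v)/\theta>0$. Hence $q_t\to q^v$ uniformly, and $|q_{t,t-k}|\le C'\omega^k$ for large $t$.

Now replace every $F_i$ in \eqref{eq:seG} by $F_t$. This moves $\tilde G_t$ by at most $C''\sum_{k<t}\omega^k\|F_{t-k}-F_t\|$ in norm. The sum tends to $0$ by Step 2, because $\|F_{t-k}-F_t\|\le2$. After the replacement, the squared norm is $J_{v_t}(q_t)$, which tends to $J_v(q^v)=\gSE(v)$.

\emph{Step 4: Upper bound.} Letting $t\to\infty$ in \eqref{eq:pyth} gives $v\le\pSE(\gSE(v))$. By monotonicity, $v\le v_t^{\rm o}$ then implies $v\le v_{t+1}^{\rm o}$. Since $v\le1=v_1^{\rm o}$, we obtain $v\le v^*$. Thus $v=v^*$ and $\tau_t\to\gSE(v^*)=\tau^*$.
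\end{IEEEproof}

The limit solves the replica equation of \cite{Takeda,Tulino}, as observed in \cite[Theorem 3]{MaPing}. Indeed, $m=m(\tau^*)$ and $\rho=\sigma^2/v^*$ satisfy
\[
m=(1/v^*+1/\tau^*)^{-1}=\sigma^2\E\{(\rho+\Lambda)^{-1}\}.
\]
In terms of the $R$-transform of $\Lambda$, this reads $\sigma^2/\tau^*=R_\Lambda(-m/\sigma^2)$. So if the fixed point is unique, MAMP attains the replica MMSE. This is the optimality clause of \cite[Theorem 2]{LHK}, in the sense made explicit in \cite{LHKfull}. The replica value has been proved to be the true MMSE for the subclasses treated in \cite{Barbier,LFSW}.

\section{Choice of the Parameter $\xi_t$}\label{sec:xi}
This section is not needed for Theorem~\ref{thm:main}. We keep \eqref{eq:opt} in force. Steps 1 and 2 above did not use \eqref{eq:R}, so they remain valid.

\subsection{Necessity of the Condition}
Condition \eqref{eq:R} holds for $\xi_t=1$ and for every sequence with a finite nonzero limit. It cannot be weakened.

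\begin{proposition}[Necessity]\label{pro:nec}
Suppose that $\Lambda$ is not almost surely constant on $\{\Lambda>0\}$. If $\tau_t\to\tau^*$, then \eqref{eq:R} holds.
\end{proposition}
\begin{IEEEproof}
We have $v^*\le v_{t+1}\le\pSE(\tau_t)\to v^*$, so $\theta_t\to\theta=(\ld+\sigma^2/v^*)^{-1}$. The $F_i$ have floor $v^*$, so \eqref{eq:lower} gives $\tau_t\ge J_{v^*}(q_t)$. By \eqref{eq:J}, $q_t\to q^{v^*}$ in the norm $(\E\{\Lambda|\cdot|^2\})^{1/2}$. Compare
\[
q_t=\frac{\theta_t\varepsilon_{t-1}}{\varepsilon_t}Bq_{t-1}+\frac{\xi_t}{\varepsilon_t}
\qquad\text{with}\qquad
q^{v^*}=\theta Bq^{v^*}+\frac{\theta}{e(v^*)} .
\]
The functions $Bq^{v^*}$ and $1$ are linearly independent on $\{\Lambda>0\}$, so the coefficients converge. Thus $\varepsilon_{t-1}/\varepsilon_t\to1$ and $\xi_t/\varepsilon_t\to\theta/e(v^*)\neq0$, which gives \eqref{eq:R}.
\end{IEEEproof}

For such spectra, Theorem~\ref{thm:main} therefore covers every sequence $\xi_t$ for which its conclusion is true.

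\subsection{Step-by-Step Optimization}
To accelerate the iteration, \cite{LHK} chooses $\xi_t$ to minimize $\tau_t$.

\begin{proposition}[Optimized $\xi_t$]\label{pro:greedy}
Suppose that $\Pr\{\Lambda=\lambda\}=0$ for every $\lambda>0$. If each $\xi_t$, $t\ge2$, minimizes $\tau_t$ with the earlier parameters fixed, then \eqref{eq:R} holds.
\end{proposition}

The proof is in Appendix~\ref{app:greedy}. An atom at zero is allowed. So the proposition includes IID Gaussian matrices and the geometric singular values in all the experiments of \cite{LHK}. We do not know whether it extends to all spectra with positive atoms. For any spectrum, \eqref{eq:R} can be enforced by clipping $\xi_t/\xi_{t-1}$ to intervals that shrink to $1$, however slowly.

\section{Conclusions}
MAMP reaches the fixed point of OAMP/VAMP for two reasons. No affine combination of its messages is better than the message of OAMP/VAMP. And once optimal damping stops making progress, the long-memory filter performs as the LMMSE filter. These facts bound the limiting MSE from both sides, so no fixed point of the covariance-matrix recursion has to be constructed.

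\appendices
\section{Proof of Proposition~\ref{pro:se}}\label{app:se}
This is the usual conditioning argument \cite{BM,VAMP,TakEP,CAMP}. Write $\bm a\approx\bm b$ if $\|\bm a-\bm b\|^2/N\to0$ in probability. Let $\bm\Lambda=\bm\Sigma^\Hm\bm\Sigma$. We may write $\bm V\bm A^\Hm\bm n=\bm\Lambda^{1/2}\bm w$, with $\bm w\sim\mathcal{CN}(\bm0,\sigma^2\bm I_N)$ independent of $(\bm\Lambda,\bm V,\bm x)$. By \eqref{eq:err}, $\bm V\bm g_t$ is obtained by applying \eqref{eq:seG} entrywise to $\bm\Lambda,\bm w,\bm V\bm f_1,\dots,\bm V\bm f_t$.

Condition on $(\bm x,\bm\Lambda,\bm w)$ and reveal $\bm V$ one direction at a time. Suppose that it is known on a subspace $S$ of bounded dimension, with image $T$. Its restriction $S^\perp\to T^\perp$ is then a uniformly distributed isometry. Let $\bm P$ denote orthogonal projection, and let $\bm a$ be a known vector with $\bm P_S\bm a\approx\bm0$ and $\|\bm a\|^2/N\to c^2>0$. With a fresh $\bm z\sim\mathcal{CN}(\bm0,\bm I)$, we can realize
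\begin{equation}\label{eq:reveal}
\bm V\bm a\approx\bm V\bm P_{S^\perp}\bm a=\|\bm P_{S^\perp}\bm a\|\frac{\bm P_{T^\perp}\bm z}{\|\bm P_{T^\perp}\bm z\|}\approx c\bm z,
\end{equation}
and then add $\bm a$ to $S$. The same holds for $\bm V^\Hm$, with $S$ and $T$ exchanged.

Starting from $\bm f_1'=-\bm x$, we build vectors with $\bm V\bm f_t'\approx\tilde{\bm f}_t$ and $\bm V^\Hm\tilde{\bm g}_t\approx\bm g_t'$.
\begin{enumerate}
\item Let $\sum_{i<t}c_iF_i$ be the projection of $F_t$ on the earlier $F_i$, and let $c$ be the norm of the residual. Apply \eqref{eq:reveal} to $\bm a=\bm f_t'-\sum_ic_i\bm f_i'$ and set $\tilde{\bm f}_t=\sum_ic_i\tilde{\bm f}_i+c\bm z$. If $c=0$, then $\bm a\approx\bm0$ and nothing is revealed.
\item Compute $\tilde{\bm g}_t$ from $\bm\Lambda,\bm w,\tilde{\bm f}_1,\dots,\tilde{\bm f}_t$ by \eqref{eq:seG}.
\item Obtain $\bm g_t'$ from $\tilde{\bm g}_t$ as in 1), using $\bm V^\Hm$ and the projection of $G_t$ on the earlier $G_i$.
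\item Compute $\bm f_{t+1}'$ from $\bm x,\bm g_1',\dots,\bm g_t'$ by \eqref{eq:seF}.
\end{enumerate}
The rows of $(\bm x,(\bm g_i'),(\bm f_i'))$ are IID copies of $(X,(G_i),(F_i))$. The rows of $(\tilde{\bm f}_i)$ are IID Gaussian with the covariances of $(F_i)$, and are independent of $(\bm\Lambda,\bm w)$. The law of large numbers therefore gives all the normalized inner products used here.

It remains to check that each new residual is asymptotically orthogonal to $S$ in 1), and to $T$ in 3). By induction, $S$ has an orthogonal basis equal, up to $\approx$, to the earlier residuals of the $\bm f_i'$ and $\bm g_i'$ that had $c>0$. The same holds for $T$ with the $\tilde{\bm f}_i$ and $\tilde{\bm g}_i$. Residuals of one sequence are asymptotically orthogonal by construction. Across sequences, $\frac1N(\bm g_j')^\Hm\bm f_t'\to\langle G_j,F_t\rangle=0$ by Lemma~\ref{lem:nle}. Also $\frac1N\tilde{\bm f}_j^\Hm\tilde{\bm g}_t\to0$, because each $\E\{\Lambda q_{ti}\}-\Lambda q_{ti}$ has mean zero.

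Finally, $\bm V$ is an isometry and the entrywise maps are Lipschitz in the messages. Induction gives $\bm f_t\approx\bm f_t'$ and $\bm g_t\approx\bm g_t'$, and the proposition follows.

\section{Proof of Proposition~\ref{pro:greedy}}\label{app:greedy}
By Steps 1 and 2, $v_t\to v>0$ and $\|F_t-F_{t-1}\|\to0$. Put $\rho=\sigma^2/v$, $\theta=(\ld+\rho)^{-1}$ and $\kappa=\theta\ld<1$. Constants $C$ do not depend on $t$. For random variables, $o(1)$ refers to $\|\cdot\|$ as $t\to\infty$.

\emph{1) A least-squares problem.} Let $Y_i=\sqrt\Lambda W-\Lambda F_i$. For real bounded functions $k_1,\dots,k_t$ of $\Lambda$ with sum $u$, define
\[
U=\sum_ik_iY_i=uY_t-D,\qquad D=\sum_i\Lambda k_i(F_i-F_t),\qquad D^0=\sum_i\E\{\Lambda k_i\}(F_i-F_t).
\]
Let $K_t(U)=\|F_t+U+D^0\|^2$. Put $d=(\E\{|D|^2\mid\Lambda\})^{1/2}$ and $\delta=\E d$, so that $\|D^0\|\le\delta$.

For $k_i=sq_{ti}$ with $s$ real, $F_t+U+D^0=(1-s)F_t+s\tilde G_t$. Since $\langle F_t,\tilde G_t\rangle=0$, we get $K_t=(1-s)^2v_t+s^2\tau_t$. The minimum over $s$ is attained at $s_t=v_t/(v_t+\tau_t)$, and it increases with $\tau_t$. Let $U_t,u_t,D_t,D^0_t,d_t,\delta_t$ correspond to $k_i=s_tq_{ti}$. Then
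\begin{equation}\label{eq:ab}
U_t=a_tBU_{t-1}+b_tY_t,\qquad a_t=\theta_t\frac{s_t\varepsilon_{t-1}}{s_{t-1}\varepsilon_t},\qquad b_t=\frac{s_t\xi_t}{\varepsilon_t}.
\end{equation}
As $s$ and $\xi_t$ vary, these coefficients fill a dense subset of $\mathbb R^2$. So $(a_t,b_t)$ minimizes $K_t(aBU_{t-1}+bY_t)$ over $\mathbb R^2$.

In particular, $K_t(U_t)\le K_t(0)\le1$. The term containing $W$ gives $\sigma^2\E\{\Lambda u_t^2\}\le1$, and therefore $\|D_t\|\le C+\delta_t$. At time $t$, the $D$-part of $BU_{t-1}$ is
\[
H_t=B\big(D_{t-1}+\Lambda u_{t-1}(F_{t-1}-F_t)\big)=BD_{t-1}+o(1).
\]
Since $D_t=a_tH_t$,
\begin{equation}\label{eq:d}
d_t=|a_t|\big(|B|d_{t-1}+o(1)\big).
\end{equation}

\emph{2) $\liminf\delta_t=0$.} Suppose not. For large $t$, the functions $\pi_t=d_t/\delta_t$ are probability densities with respect to the law of $\Lambda$. They vanish at $0$ and are bounded in $L^2$. Since $|B|$ has no atom on $\{\Lambda>0\}$, Cauchy--Schwarz gives an $\ell>0$ with the following property: under each $\pi_t$, every interval of length $2\ell$ contains $|B|$ with probability at most $1/2$. So under $\pi_t$, the variable $|B|$ has mean $\mu_t\ge\ell$ and variance at least $\ell^2/2$. By \eqref{eq:d},
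\[
\mu_t=\frac{\E\{B^2\pi_{t-1}\}+o(1)}{\mu_{t-1}+o(1)}\ge\mu_{t-1}+\frac{\ell^2}{2\ld}-o(1).
\]
This contradicts $\mu_t\le\ld$.

\emph{3) Contraction when $\delta$ is small.} Let $U_t^\star=Y_t/(\rho+\Lambda)$, $h_t=\|U_t-U_t^\star\|$ and
\[
Q_t=F_t+U_t^\star=\frac{\sqrt\Lambda W+\rho F_t}{\rho+\Lambda}.
\]
Then $\E\{|Q_t|^2\mid\Lambda\}\le C$ and $\E\{\overline{Q_t}Y_t\mid\Lambda\}=\Lambda(\sigma^2-\rho v_t)/(\rho+\Lambda)$, where $\sigma^2-\rho v_t\to0$. Hence, uniformly for bounded $\|U\|$ and $\delta$,
\begin{equation}\label{eq:K}
K_t(U)=\|Q_t\|^2+\|U-U_t^\star\|^2+O(\delta)+o(1).
\end{equation}
The distance from $U_t^\star$ to the line $\mathbb RY_t$ has a limit $h>0$, because $\Lambda$ is not constant on $\{\Lambda>0\}$. Since $U_t^\star=\theta BU_t^\star+\theta Y_t$ and $U_t^\star-U_{t-1}^\star=o(1)$,
\begin{equation}\label{eq:cand}
\|\theta BU_{t-1}+\theta Y_t-U_t^\star\|\le\kappa h_{t-1}+o(1).
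\end{equation}

Suppose that $t$ is large, $h_{t-1}\le h/\sqrt\kappa$, and $\delta_{t-1}$ is below a small constant. By \eqref{eq:cand}, $\theta BU_{t-1}$ is at distance at least $(1-\sqrt\kappa)h-o(1)$ from $\mathbb RY_t$. So $BU_{t-1}$ and $Y_t$ are bounded and uniformly linearly independent over $\mathbb R$. Moreover, $\|U_t+D_t^0\|\le2$ and $\|D_t^0\|\le|a_t|(\ld\delta_{t-1}+o(1))$. Hence $(a_t,b_t)$ is bounded. Comparing it with $(\theta,\theta)$, and using \eqref{eq:d}--\eqref{eq:cand}, we obtain
\begin{equation}\label{eq:sys}
\begin{aligned}
h_t^2&\le\kappa^2h_{t-1}^2+C\delta_{t-1}+o(1),\\
|a_t-\theta|+|b_t-\theta|&\le C(h_{t-1}+h_t)+o(1),\\
\delta_t&\le|a_t|\ld\delta_{t-1}+o(1).
\end{aligned}
\end{equation}

\emph{4) Conclusion.} Choose $t_n\to\infty$ with $\delta_{t_n}\to0$. Comparing $U_{t_n}$ with the multiples of $Y_{t_n}$ in \eqref{eq:K} gives $\limsup_nh_{t_n}\le h$. By \eqref{eq:sys} and induction on $k$, we have $\delta_{t_n+k}\to0$ and $\limsup_nh_{t_n+k}\le\kappa^kh$. Thus, for every $\eta>0$, the pair $(h_t,\delta_t)$ visits $[0,\eta]\times[0,\eta^3]$ at arbitrarily late times.

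For small $\eta$ and large $t$, \eqref{eq:sys} shows that it cannot leave this box. The first line gives $h_t\le\eta$, the second gives $|a_t|\ld\le(1+\kappa)/2$, and the third gives $\delta_t\le\eta^3$. Therefore $h_t\to0$ and $a_t,b_t\to\theta$. By \eqref{eq:ab},
\[
\frac{\xi_{t-1}}{\xi_t}=\frac{a_tb_{t-1}}{\theta_tb_t}\to1 .
\]

\end{document}
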